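# Comparing with Representatives Is Not Optimal for Partitioning Balls of Four or More Colors

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Partition problem, each of $n$ balls has one of $k$ hidden colors, and a player must recover the color classes by asking whether two balls have the same color. The natural randomized strategy compares each ball with one representative per class, in random order, and infers the last color for free. It asks $\frac{k^2+k-2}{2k}\,n+O_k(1)$ questions in expectation. Dvořák, Jelínek, Král', Kynčl and Saks proved that this rate is optimal for three colors and conjectured that it is optimal in general.

We show that the conjecture fails for every $k\ge 4$. There is an always-correct strategy that saves $\Omega(n/k)$ questions in expectation, in the worst case over colorings. We also show that no strategy saves more than $n/(2\ln(k-1))+O_k(1)$ questions. Our strategy deliberately leaves a short list of colorings unresolved. The length of this list performs a random walk whose upward drift is converted into saved questions.

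## 1 Introduction

We consider a set of $n$ balls, each colored with one of $k$ colors. The player knows $k$ but cannot see the colors, and not every color has to occur. In each step the player picks two balls and is told truthfully whether their colors agree. The same model describes clustering with same-cluster queries and entity resolution with a pairwise oracle.

The player's goal is to output the partition into color classes, without error, using few questions. Let $R(n,k)$ be the smallest expected number of questions that a randomized strategy can guarantee against every coloring fixed in advance. Let $A(n,k)$ be the smallest expected number of questions when the colors are independent and uniform. Clearly $A(n,k)\le R(n,k)$.

Consider the *representative strategy*. Once it holds one ball of each color, it compares every further ball with these representatives in random order. It stops at the first positive answer, or after $k-1$ negative ones. Its expected cost per ball is
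$$
f(k)=\frac{k+(k-1)+\dots+2}{k}=\frac{k^2+k-2}{2k}=\frac{k+1}{2}-\frac1k .
$$
The rate $f(2)=1$ is optimal for information-theoretic reasons. Dvořák, Jelínek, Král', Kynčl and Saks [4] proved that the rate $f(3)=5/3$ is also optimal, and conjectured that $f(k)$ is optimal for all $k$.¹ We show that three is the largest number of colors for which this holds.

**Theorem 1.** *There is an absolute constant $\gamma>0$ such that for every $k\ge4$,*
$$
R(n,k)\le\Big(f(k)-\frac{\gamma}{k}\Big)n+O_k(1).
$$

The constant $\gamma$ comes from a compactness argument. For uniformly random colors the saving is explicit.

**Theorem 2.** *For every $k\ge4$,*
$$
A(n,k)\le\Big(f(k)-\frac{1}{253\,k}\Big)n+O_k(1).
$$

Finally, we bound how much can be saved. In particular, the gap between $f(k)$ and the optimal rate tends to zero as $k$ grows.

**Theorem 3.** *For every $k\ge 3$,*
$$
A(n,k)\ge\Big(\frac{k+1}{2}-\frac{1}{2\ln(k-1)}\Big)n-O_k(1).
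$$
*Moreover, $A(n,4)\ge 2.231\,n-O(1)$.*

Together with the known cases, our results show that the representative strategy has the optimal rate exactly when $k\le3$. They do not determine the optimal rate for $k\ge4$.

¹ We state the conjecture from memory rather than quoting it. No proof below depends on its wording or on a result of [4].

### 1.1 Technical Ingredients

The main work is for four uniformly random colors, where the rate to beat is $9/4$. There are many ways to tie this rate, because the balls used as representatives only need to have *distinct* colors, which need not be known. We use this freedom to prepare a ball $u$ whose color is either a known color $a$ or the still unknown color of another ball $z$.

**Staircase Lemma.** We maintain $j$ equally likely candidate colorings, ordered so that binary search among them is possible. We call such a list a *staircase*. It contains a ball $y$ that has some color $a$ in all candidates but the last, where it has another color $b$. We compare $y$ with $u$. A positive answer makes it slightly more likely that $z$ has color $b$, and a negative answer makes it slightly less likely. We choose the order in which to test $z$ accordingly. The Staircase Lemma shows that this saves exactly $1/(6j)$ questions in expectation and leaves a staircase of size $j-1$, $j$ or $j+1$.

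**Drift Lemma.** The expected saving of a step is one quarter of the expected increase in $j$. The total saving is therefore linear in the final size of the staircase, whereas binary search resolves the staircase at logarithmic cost. The Drift Lemma shows that stopping at size $1$ or $16$ gives a net gain.

### 1.2 Relationship with Prior Work

**The Partition problem.** The closest work is [4], which solves the deterministic problem and the randomized problem for three colors. The deterministic complexity for $k$ colors is $(k-1)n-\binom k2$, and it is attained by comparing with representatives; see Liu and Mukherjee [6]. Randomized versions of that strategy are also analyzed by DePavia, Medrano Martín del Campo and Tani [3]. Král', Sgall and Tichý [5] proved an $\Omega(kn)$ randomized lower bound for finding a ball of the most frequent color, which applies to the Partition problem as well. We know of no earlier strategy with rate below $f(k)$.

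**Active clustering.** Lutz, de Panafieu, Scott and Stein [7] study the variant in which no bound on the number of colors may be used. For a uniformly random set partition, they show that the optimal strategies are exactly those whose graph of known inequalities stays chordal. Our strategy relies on knowing $k$, so it lies outside their model. The proof of Theorem 3 combines their count of "productive" negative answers within each pair of colors with the idea, used for three colors in [4], of treating separately the questions that join two components.

**Rounds.** Black, Mazumdar and Saha [1] and Chakrabarty, Dudeja and Saulpic [2] study how many rounds of adaptivity are needed to learn a partition with about $nk$ questions. We allow full adaptivity and study the leading constant.

## 2 Four Uniformly Random Colors

We begin with four colors and assume that the player is given four extra balls $\rho_1,\dots,\rho_4$, where $\rho_c$ has color $c$. To *test* a ball for color $c$ means to compare it with $\rho_c$. The other balls have independent uniform colors. Both assumptions are removed in Section 3.

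**Proposition 1.** *In this setting, a deterministic strategy identifies the colors of $N$ balls with at most*
$$
\Big(\frac94-\frac{37}{37360}+o(1)\Big)N
$$
*questions in expectation.*

Until Section 2.3 we assume an unlimited supply of balls. A ball is *fresh* if it has not appeared in any question. We use the following subroutine, whose input is a list of $s\le3$ balls known to have pairwise distinct colors.

> **Sift$(r_1,\dots,r_s)$**
>
> Draw fresh balls one at a time. Compare each with $r_1,\dots,r_s$ in this order, and put it aside at its first positive answer. Return the first ball that receives $s$ negative answers.

The strategy works in phases, and each phase identifies all the balls that it draws. A coloring of the balls drawn so far in the current phase is *consistent* if it agrees with all answers.

**Definition.** A *staircase of size $j$* is a state with exactly $j$ consistent colorings, listed as $\omega_1,\dots,\omega_j$, together with balls $y_1,\dots,y_{j-1}$, called *pivots*, with the following property. For each $i<j$, the ball $y_i$ has one color in all of $\omega_1,\dots,\omega_i$, and a single different color in all of $\omega_{i+1},\dots,\omega_j$.

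One test of $y_i$ reveals whether the true coloring is among $\omega_1,\dots,\omega_i$. Hence binary search resolves a staircase of size $16$ with four questions.

> **One phase of the Staircase strategy**
>
> **Open.** Let $y_1=\text{Sift}(\rho_1,\rho_2)$. This ball has color $3$ or $4$, which gives a staircase of size $j=2$.
>
> **Step.** While $1<j<16$, do the following. Let $a$ be the color of $y_{j-1}$ in $\omega_1,\dots,\omega_{j-1}$, let $b$ be its color in $\omega_j$, and let $c<d$ be the other two colors.
>
> 1. Let $x=\text{Sift}(\rho_a)$, $\;x'=\text{Sift}(\rho_a,x)$, $\;z=\text{Sift}(\rho_a,x,x')$ and $u=\text{Sift}(x,x')$.
> 2. Compare $u$ with $y_{j-1}$.
> 3. Find the color of $z$. If the answer in line 2 was positive, test $z$ for $b$ and then, if needed, for $c$. If it was negative, test $z$ for $c$ and then, if needed, for $d$.
> 4. Test $x$ for the smaller of the two colors that it can still have.
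> 5. Update the staircase as in Lemma 2.
>
> **Close.** If $j=16$, resolve the staircase by binary search.

### 2.1 Comparing with the Rate 9/4

The strategy is deterministic and the prior is uniform. Therefore, conditioned on all answers so far, the consistent colorings are equally likely, and the fresh balls are independent of them and uniform.

Define the *excess* of a part of the strategy as
$$
(\text{number of questions asked})-\tfrac94\,(\text{number of fresh balls drawn}).
$$
We will show that a phase has negative expected excess. We first account for the subroutine.

**Lemma 1 (Sifting Lemma).** *Conditioned on any history, a call to $\mathrm{Sift}(r_1,\dots,r_s)$ has the following expectations.*

| $s$ | balls drawn | questions | excess |
|---|---|---|---|
| $1$ | $4/3$ | $4/3$ | $-5/3$ |
| $2$ | $2$ | $7/2$ | $-1$ |
| $3$ | $4$ | $9$ | $0$ |

*The consistent colorings after the call correspond bijectively to pairs consisting of a consistent coloring before the call and a color for the returned ball that differs from the colors of $r_1,\dots,r_s$.*

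*Proof.* Since $r_1,\dots,r_s$ have distinct colors, a fresh ball is returned with probability $(4-s)/4$. So the expected number of balls drawn is $4/(4-s)$. A fresh ball is compared with $r_i$ with probability $(5-i)/4$, so its expected cost is $1$, $7/4$ or $9/4$ for $s=1,2,3$. Wald's identity gives the table.

A ball that is put aside has the color of a specified $r_i$. Its negative answers against $r_1,\dots,r_{i-1}$ then hold automatically. Such a ball neither adds a choice nor excludes an earlier coloring. The only constraint on the returned ball is that it differs from $r_1,\dots,r_s$. ∎

### 2.2 The Staircase Lemma

The next lemma describes one step exactly.

**Lemma 2 (Staircase Lemma).** *Suppose that a step starts from a staircase of size $j\ge2$. Conditioned on the history, the following hold.*

1. *The step ends in a staircase, whose size is $j-1$, $j$ or $j+1$ with probabilities $\frac{j-1}{3j}$, $\frac13$ and $\frac{j+1}{3j}$, respectively.*
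2. *The step draws $28/3$ balls in expectation.*
3. *The expected excess of the step is $-\frac1{6j}$.*

*Proof.* By Lemma 1, line 1 draws $\frac43+2+4+2=\frac{28}3$ balls in expectation, which proves the second claim. Its expected excess is $-\frac53-1+0-1=-\frac{11}3$.

After line 1, the balls $x,x',z$ have the colors $b,c,d$ in some order. The ball $u$ differs from $x$ and $x'$, so it has either color $a$ or the color of $z$. By Lemma 1 there are exactly $12j$ consistent colorings. They are obtained by freely choosing

- the index $i\in\{1,\dots,j\}$ of the old coloring $\omega_i$;
- the color of $z$ in $\{b,c,d\}$;
- one of the two possible colors of $u$;
- one of the two ways to color $x$ and $x'$.

The last choice has no effect on lines 2 and 3, and line 4 determines it with one question. We may therefore work with the $6j$ equally likely combinations of the first three choices.

The pivot $y_{j-1}$ has color $a$ if $i<j$ and color $b$ if $i=j$. The table below sorts the $6j$ combinations by what lines 2 and 3 reveal.

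| answer in line 2 | color of $z$ | remaining pairs ($i$, color of $u$) | count | tests in line 3 |
|---|---|---|---|---|
| yes | $b$ | $(i,a)$ for $i<j$, and $(j,b)$ | $j$ | $1$ |
| yes | $c$ | $(i,a)$ for $i<j$ | $j-1$ | $2$ |
| yes | $d$ | $(i,a)$ for $i<j$ | $j-1$ | $2$ |
| no | $b$ | $(i,b)$ for $i<j$, and $(j,a)$ | $j$ | $2$ |
| no | $c$ | $(i,c)$ for $i\le j$, and $(j,a)$ | $j+1$ | $1$ |
| no | $d$ | $(i,d)$ for $i\le j$, and $(j,a)$ | $j+1$ | $2$ |

After line 4, the consistent colorings correspond to the pairs in one row. We list them by increasing $i$, with $(j,a)$ last whenever it occurs, and check that they form a staircase.

- In a row with count $j$, each old coloring has exactly one extension. We keep all the pivots.
- In a row with count $j-1$, the coloring $\omega_j$ is eliminated and each of the others has exactly one extension. We keep the pivots $y_1,\dots,y_{j-2}$.
- In a row with count $j+1$, the coloring $\omega_j$ has two extensions, which come last, and each of the others has one. The old pivots remain valid. The ball $u$ has the color of $z$ in the first $j$ colorings and color $a$ in the last one. The color of $z$ is now known and is not $a$, so $y_j=u$ is a valid new pivot.

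Each of the counts $j-1$, $j$, $j+1$ occurs in two rows, and a row has probability equal to its count divided by $6j$. This proves the first claim.

The expected number of tests in line 3 is
$$
\frac{j+4(j-1)+2j+3(j+1)}{6j}=\frac{10j-1}{6j}=\frac53-\frac1{6j}.
$$
Lines 2 and 4 ask one question each, and lines 2–4 draw no balls. The expected excess of the step is therefore
$$
-\frac{11}3+1+\Big(\frac53-\frac1{6j}\Big)+1=-\frac1{6j}. \qquad\blacksquare
$$

### 2.3 Proof of Proposition 1

We now add up the steps of a phase. The size of the staircase is a lazy version of the classical simple random walk conditioned to stay positive (see Pitman [8]). We need three elementary identities for it.

**Lemma 3 (Drift Lemma).** *A phase draws $1868/3$ balls in expectation, and its expected excess is $-37/60$.*

*Proof.* Let $J_t$ be the size of the staircase after $t$ steps, so that $J_0=2$. Let $T$ be the number of steps. By Lemma 2, $(J_t)$ is a Markov chain on $\{1,\dots,16\}$ in which an absorbing state is reachable from every state. Hence $\mathbb E[T]<\infty$. For $2\le j\le15$, the transition probabilities give
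$$
\mathbb E\Big[\frac1{J_{t+1}}\,\Big|\,J_t=j\Big]=\frac1j,\qquad
\mathbb E[J_{t+1}\mid J_t=j]=j+\frac2{3j},\qquad
\mathbb E[J_{t+1}^2\mid J_t=j]=j^2+2. \tag{1}
$$
All increments are bounded, so optional stopping applies to each identity.

Let $q=\mathbb P[J_T=16]$. The first identity gives $\frac12=\frac q{16}+(1-q)$, so $q=\frac8{15}$. It follows that
$$
\mathbb E[J_T]=\frac{8\cdot16+7}{15}=9,\qquad \mathbb E[J_T^2]=\frac{8\cdot256+7}{15}=137 .
$$

The third identity gives $\mathbb E[T]=(137-4)/2=133/2$. By Lemmas 1 and 2, the expected number of balls drawn is
$$
2+\frac{133}2\cdot\frac{28}3=\frac{1868}3 .
$$

The second identity gives $\mathbb E\big[\sum_{t<T}\frac2{3J_t}\big]=9-2=7$. By Lemma 2, the steps have total expected excess $-\mathbb E\big[\sum_{t<T}\frac1{6J_t}\big]=-\frac74$. The opening has expected excess $-1$, and the closing asks four questions with probability $\frac8{15}$. The sum is
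$$
-1-\frac74+\frac{32}{15}=-\frac{37}{60}. \qquad\blacksquare
$$

It remains to handle a finite supply. Given $N$ balls, we run phases until the strategy requests ball number $N+1$. We then identify each ball of the unfinished phase with at most three tests.

For the analysis, extend the $N$ balls to an infinite sequence of independent uniform balls. Let $L_i$ and $Q_i$ be the numbers of balls and questions in phase $i$ of the uninterrupted run. The pairs $(L_i,Q_i)$ are independent and identically distributed, with finite means. Let $\tau$ be the first index with $L_1+\dots+L_\tau>N$. The number $C_N$ of questions that we actually ask satisfies
$$
C_N\le Q_1+\dots+Q_\tau+3L_\tau .
$$
By the strong law of large numbers, $\tau/N\to1/\mathbb E[L_1]$ and $L_\tau/N\to0$ almost surely. Hence, almost surely,
$$
\limsup_{N\to\infty}\frac{C_N}N\le\frac{\mathbb E[Q_1]}{\mathbb E[L_1]}=\frac94-\frac{37/60}{1868/3}=\frac94-\frac{37}{37360}.
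$$

We also have $C_N\le8N$ on every coloring. Indeed, sifting and the final tests each cost at most three questions per ball. Lines 2–4 cost at most four questions, and each execution of them follows the drawing of at least four new balls. The same is true of each closing. The reverse Fatou lemma therefore turns the almost sure bound into a bound on $\mathbb E[C_N]/N$. This proves Proposition 1. ∎

### 2.4 Discussion: How much more can be saved?

We now prove Theorem 3. In this subsection $k\ge3$ is arbitrary and no representatives are given. By averaging over the random choices of a strategy, it suffices to consider a deterministic strategy, viewed as a decision tree, on a uniform coloring.

At any time, the *question graph* has the balls as vertices and the pairs compared so far as edges. Let $S$ be a set of at least two colors, and let $n_S$ be the number of balls with colors in $S$. Consider the subgraph of the question graph induced by these balls. A question is *$S$-joining* if, when it is asked, its two balls lie in different components of this subgraph.

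**Lemma 4 (Recoloring Lemma).** *The strategy asks exactly $\max\{n_S-1,0\}$ questions that are $S$-joining. The expected number of these that are answered positively is $1/|S|$ times their expected total number.*

*Proof.* Fix a node of the decision tree and a set $B$ of balls. Consider the colorings that reach this node and in which $B$ is the set of balls with colors in $S$. Suppose that $v,w\in B$ lie in different components of the subgraph induced by $B$.

Permuting the colors of $S$ cyclically on the component of $w$ changes no earlier answer. Comparisons inside the component are preserved, and every other comparison involving the component is with a ball whose color is outside $S$. So the colorings under consideration split into orbits of size $|S|$. In each orbit, exactly one coloring gives $v$ and $w$ the same color. Applying this to the question asked at each node proves the second claim.

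At a leaf, the same argument shows that $B$ induces at most one component, since otherwise two different partitions would reach that leaf. The number of components starts at $n_S$, and it drops by one precisely at the $S$-joining questions. This proves the first claim. ∎

*Proof of Theorem 3.* Call a question *internal* if it is not $\{1,\dots,k\}$-joining. Whether a question is internal depends only on the node of the tree. Let $Y$ and $F$ be the expected numbers of positive and negative answers to internal questions. By Lemma 4, the expected cost is $n-1+Y+F$, and the other $n-1$ questions receive $(n-1)/k$ positive answers in expectation.

A negatively answered question is $S$-joining for at most one two-element set $S$. The sum of $n_S$ over all two-element sets is $(k-1)n$. By Lemma 4, the expected number of negative answers is therefore at least $\frac12\big((k-1)n-\binom k2\big)$. Subtracting the negative answers to non-internal questions gives
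$$
F\ge\frac{(k-1)(k-2)}{2k}\,n-O_k(1). \tag{2}
$$

Fix $p\in(0,\frac12]$, and write $\ell_1=\ln\frac1p$ and $\ell_0=\ln\frac1{1-p}$. Give positive and negative answers the weights $p$ and $1-p$ at internal questions, and $\frac1k$ and $1-\frac1k$ at the others. The products of the weights along the root-to-leaf paths sum to at most one. Each leaf is reached by at most $k!$ colorings, so the random leaf has entropy at least $n\ln k-\ln k!$. Gibbs' inequality yields
$$
n\ln k-\ln k!\le(n-1)\Big(\ln k-\frac{k-1}k\ln(k-1)\Big)+\ell_1Y+\ell_0F. \tag{3}
$$

Write $Y+F=(\ell_1Y+\ell_0F)/\ell_1+(1-\ell_0/\ell_1)F$, and note that $\ell_0\le\ell_1$. By (2) and (3), the expected cost is at least
$$
\left(1+\frac{k-1}k\left[\frac{\ln(k-1)}{\ell_1}+\frac{k-2}2\Big(1-\frac{\ell_0}{\ell_1}\Big)\right]\right)n-O_k(1).
$$

For $p=\frac1{k-1}$ we have $\ell_1=\ln(k-1)$ and $\ell_0\le\frac1{k-2}$. The square bracket is then at least $\frac k2-\frac1{2\ln(k-1)}$, which gives the general bound. For $k=4$ and $p=\frac25$, the coefficient of $n$ is
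$$
\frac74+\frac34\cdot\frac{\ln(9/5)}{\ln(5/2)}>2.231. \qquad\blacksquare
$$

## 3 Arbitrary Colorings and More Colors

In this section we deduce Theorems 1 and 2 from Proposition 1.

### 3.1 What changes when the coloring is arbitrary?

Shuffling the balls makes the colors in a short block nearly independent, but it does not make them uniform. The counts in the Staircase Lemma then no longer give the right probabilities. However, unequal frequencies can be exploited directly, by testing the frequent colors first. We combine the two options.

**Lemma 5.** *There are constants $\varepsilon>0$ and $C$ with the following property. Given $\rho_1,\dots,\rho_4$, a randomized strategy identifies any fixed four-coloring of $n$ balls with at most $(\frac94-\varepsilon)n+C$ questions in expectation.*

*Proof.* By Proposition 1, we can fix a block length $N$ and a deterministic strategy for $N$ balls whose expected cost on uniform colors is less than $\frac94N$. Let $\mathcal B$ consist of this strategy and the $24$ strategies that test each of $N$ balls in a fixed order of the colors, inferring the last color.

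For a distribution $p$ on the four colors and $B\in\mathcal B$, let $g_B(p)$ be the expected cost per ball of $B$ when the colors are independent with law $p$. Each $g_B$ is a polynomial. So these functions have a common Lipschitz constant $\Lambda$ on the simplex, with respect to the $\ell_1$ norm. Let $g=\min_{B\in\mathcal B}g_B$.

If $p$ is uniform, then $g(p)<\frac94$ by the choice of $N$. Otherwise, let $p_{(1)}\ge p_{(2)}$ be its two largest entries. Testing in decreasing order of probability costs
$$
1+(1-p_{(1)})+(1-p_{(1)}-p_{(2)})<1+\frac34+\frac12=\frac94
$$
per ball. Since $g$ is continuous and the simplex is compact, there is an $\varepsilon>0$ with $g\le\frac94-2\varepsilon$ everywhere.

Now fix a coloring of $n$ balls, with color frequencies $p$. The strategy is as follows.

1. Sample $s=\lceil\sqrt n\,\rceil$ balls with replacement and identify them. Let $\hat p$ be their empirical color distribution.
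2. Choose $B\in\mathcal B$ minimizing $g_B(\hat p)$.
3. Shuffle all $n$ balls with new randomness, cut them into blocks of length $N$, and run $B$ on each full block.
4. Identify the fewer than $N$ leftover balls directly.

Each coordinate of $\hat p$ has variance at most $1/(4s)$, so $\mathbb E\|\hat p-p\|_1\le2/\sqrt s$. The chosen strategy satisfies $g_B(p)\le g(p)+2\Lambda\|\hat p-p\|_1$.

The colors in a block are independent of the choice of $B$. Their law is within total variation distance $N^2/n$ of that of $N$ independent samples from $p$. The cost of a block is bounded by a constant. Hence the total expected cost is at most
$$
3s+n\Big(g(p)+\frac{4\Lambda}{\sqrt s}\Big)+O(1)\le\Big(\frac94-2\varepsilon\Big)n+O(n^{3/4}),
$$
uniformly over colorings. This is at most $(\frac94-\varepsilon)n+C$ for a suitable constant $C$. ∎

### 3.2 From Four Colors to $k$ Colors

The last lemma also removes the assumption that representatives are given.

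**Lemma 6.** *Let $k\ge4$ and $0<\varepsilon\le\frac14$. Suppose that, given $\rho_1,\dots,\rho_4$, any number $N$ of four-colored balls can be identified with at most $(\frac94-\varepsilon)N+C$ questions in expectation.*

1. *If this holds for every coloring, then $R(n,k)\le\big(f(k)-\frac{4\varepsilon}k\big)n+k^2+C$.*
2. *If this holds for uniformly random colors, then the same bound holds for $A(n,k)$.*

*Proof.* The strategy has two stages. The first lasts until $k$ different colors have been seen or the balls run out. It compares each ball with the current representatives in a uniformly random order, stopping at a positive answer. A ball with no positive answer becomes a new representative.

The new representatives cost at most $k^2$ questions in total. Every other ball in this stage faces at most $k-1$ representatives, so its expected cost is at most $k/2$. This is at most $f(k)-4\varepsilon/k$, because
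$$
f(k)-\frac k2=\frac12-\frac1k\ge\frac1k\ge\frac{4\varepsilon}k .
$$

Suppose that $n'$ balls remain. In the second stage, choose one uniformly random ordering of the $k$ representatives. Compare each remaining ball with the first $k-4$ of them, stopping at a positive answer. The expected cost per ball is
$$
\sum_{i=1}^{k-4}\frac{k-i+1}k=f(k)-\frac9k .
$$
In expectation, $4n'/k$ balls receive no positive answer. We identify them with the four-color strategy, using the last four representatives as $\rho_1,\dots,\rho_4$. If the original colors are independent and uniform then, conditioned on all answers so far, these balls are independent and uniform over the last four colors. So in both cases of the lemma, the second stage has expected cost at most
$$
\Big(f(k)-\frac9k\Big)n'+\Big(\frac94-\varepsilon\Big)\frac{4n'}k+C=\Big(f(k)-\frac{4\varepsilon}k\Big)n'+C .
$$
Adding the two stages proves the lemma. ∎

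*Proof of Theorem 1.* Take $\varepsilon$ from Lemma 5, decreased if necessary so that $\varepsilon\le\frac14$. The first part of Lemma 6 gives the theorem with $\gamma=4\varepsilon$. ∎

*Proof of Theorem 2.* We have $\frac{37}{37360}>\frac1{1012}$. By Proposition 1, the hypothesis of the second part of Lemma 6 therefore holds with $\varepsilon=\frac1{1012}$ and some constant $C$. Since $4\varepsilon=\frac1{253}$, the theorem follows. ∎

## 4 Conclusion and Future Directions

With four or more colors, identifying many balls together is cheaper per ball than identifying them one at a time. This holds even when their colors are independent and uniform. The gain comes from a comparison whose answer both narrows down a list of unresolved colorings and indicates which color to try first for another ball.

The optimal rate remains open. For four uniformly random colors, our bounds place it between $2.231$ and $2.2491$, and we have not tried to optimize the constants. For large $k$, the best possible saving over $f(k)$ lies between $\Omega(1/k)$ and $O(1/\log k)$ per ball, and it would be interesting to determine its order. We also do not know whether $R(n,k)$ and $A(n,k)$ have the same leading term when $k\ge4$.
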